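\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\blacksquare$\par\medskip}

\title{Trigonometric quantum-classical duality\\ from Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the duality, due to Beketov, Liashyk, Zabrodin and Zotov, between the twisted inhomogeneous XXZ spin chain and the classical trigonometric Ruijsenaars-Schneider model. We substitute the quantum Hamiltonians themselves into the classical Lax matrix. Its characteristic polynomial then has no poles in the inhomogeneity parameters, and so does not depend on them. When these parameters are far apart, the Hamiltonians become triangular and the strings of eigenvalues appear on their diagonals. The proof uses the Yang-Baxter equation and unitarity, and needs no Bethe ansatz. It covers every common eigenstate, every diagonal twist and every anisotropy, including roots of unity.
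\end{abstract}

\section{Introduction}

Quantum-classical duality expresses the spectrum of a quantum integrable model through the level sets of a classical many-body system. An early instance involves the Toda chain \cite{GK}. The Gaudin model was related to the Calogero system in \cite{MTV}, and the XXX chain to the rational Ruijsenaars-Schneider (RS) model in \cite{AKLTZ,GZZ,TZZ}. The trigonometric case is the main theorem of \cite{BLZZ}.

Here is that result. Take the $\mathcal U_q(\hat{\mathfrak{gl}}_n)$ chain on $N$ sites with anisotropy $\hbar$, inhomogeneities $q_1,\dots,q_N$ and twist $\mathrm{diag}(V_1,\dots,V_n)$. Let $H_1,\dots,H_N$ be the eigenvalues of its Hamiltonians on a common eigenstate with occupation numbers $M_1,\dots,M_n$. Then the RS Lax matrix
\begin{equation}\label{L}
L_{ij}=\frac{H_j}{\sinh(q_i-q_j+\hbar)},\qquad i,j=1,\dots,N,
\end{equation}
has as its eigenvalues the $n$ strings
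\begin{equation}\label{strings}
V_a\,e^{(M_a+1-2r)\hbar},\qquad r=1,\dots,M_a,\quad a=1,\dots,n .
\end{equation}

The proof in \cite{BLZZ} takes the $H_j$ from the nested Bethe ansatz and applies a determinant identity at each level of nesting. That identity is proved in detail in \cite{LRZZ}, by a Vandermonde factorization of the Lax matrix and an induction on the number of Bethe roots. The approaches through quantum Wronskians and $q$-opers \cite{KPSZ,KSZ} (see also the recent \cite{K}) reach the spin chain through its Bethe equations as well. To cover all eigenstates along any of these routes, one also needs completeness of the Bethe ansatz. Another route is the quasiclassical limit of the correspondence between the qKZ equations and the quantum RS model \cite{ZZ1}. In the rational cases the duality is known as an operator identity. It was derived from bispectral duality and completeness in \cite{MTV}, and from the master $T$-operator in \cite{TZZ}.

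The purpose of this paper is to prove (\ref{strings}) directly from the $R$-matrix, without diagonalizing anything. After the definitions in Sections 2 and 3, the proof consists of Lemma \ref{lem} and Proposition \ref{prop}. Cancelling poles and evaluating at infinity is an old device. In this subject it has been applied to expressions in the Bethe roots, for instance in \cite{LRZZ}; see also \cite{KPSZ}. The product formula (\ref{H}) for the Hamiltonians and its triangular asymptotics are familiar from the theory of the qKZ equations \cite{FR}. Our contribution is to apply the device to the operators themselves, for which the poles cancel for very simple reasons.

\section{Trigonometric Ruijsenaars-Schneider model}

Write $q_{ij}=q_i-q_j$. In terms of coordinates and velocities, the Lax matrix of the $N$-particle model \cite{RS} is
\begin{equation}\label{LRS}
L^{\rm RS}_{ij}=\frac{\sinh(\eta\nu)}{\sinh(q_{ij}+\eta\nu)}\,\frac{\dot q_j}{\eta},
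\end{equation}
where $\nu$ is the coupling constant and $\eta$ is the inverse speed of light. It turns into (\ref{L}) under the substitution
\begin{equation}\label{ident}
\eta\nu=\hbar,\qquad \dot q_j=\frac{\eta H_j}{\sinh\hbar}.
\end{equation}
Throughout, $\sinh\hbar\ne0$, and coordinates are compared modulo $\ii\pi$. As in \cite{BLZZ}, the coordinates are in \emph{general position}: $q_{ij}\neq0,\pm\hbar$ for $i\ne j$.

The expansion in principal minors gives $\det(\la I-L)=\sum_k(-1)^kJ_k\la^{N-k}$, where
\begin{equation}\label{J}
J_k=\frac1{k!}\sum_{i_1,\dots,i_k=1}^N\Delta(q_{i_1},\dots,q_{i_k})\,H_{i_1}\cdots H_{i_k},
\qquad
\Delta(z_1,\dots,z_k)=\det_{1\le l,m\le k}\frac1{\sinh(z_l-z_m+\hbar)} .
\end{equation}
Terms with a repeated index vanish. We shall not need the value of $\Delta$.

\section{Inhomogeneous $\mathcal U_q(\hat{\mathfrak{gl}}_n)$ spin chain}

Let $e_{ab}$ be the $n\times n$ matrix units. The $R$-matrix is
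\begin{equation}\label{R}
R(z)=\frac{\sinh(z+\hbar)}{\sinh z}\sum_a e_{aa}\otimes e_{aa}
+\sum_{a\ne b}e_{aa}\otimes e_{bb}
+\frac{\sinh\hbar}{\sinh z}\sum_{a\ne b}e^{\sign(b-a)z}\,e_{ab}\otimes e_{ba}.
\end{equation}
It is $\ii\pi$-periodic and has finite limits as $\operatorname{Re}z\to\pm\infty$. Its only pole is at $z=0$, with residue $\sinh\hbar\cdot P$, where $P$ is the permutation operator.

Denote by $R_{ij}$ the operator $R(q_{ij})$ acting on the $i$-th and $j$-th factors of $(\mathbb C^n)^{\otimes N}$, in that order. For distinct $i,j,k$ we have the Yang-Baxter equation \cite{Jimbo} and unitarity (a $2\times2$ computation):
\begin{equation}\label{YB}
R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij},\qquad
R_{ij}R_{ji}=\frac{\sinh(q_{ij}+\hbar)\sinh(q_{ij}-\hbar)}{\sinh^2q_{ij}}\,\mathrm{id}.
\end{equation}

For $V=\mathrm{diag}(V_1,\dots,V_n)$, the transfer matrix and the Hamiltonians are
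\begin{equation}\label{T}
\hat T(z)=\tr_0\bigl[V^{(0)}R_{01}(z-q_1)\cdots R_{0N}(z-q_N)\bigr],\qquad
\hat H_j=\Res_{z=q_j}\hat T(z).
\end{equation}
By the Yang-Baxter equation the $\hat T(z)$ commute, and hence so do the $\hat H_j$. Taking the residue replaces $R_{0j}$ by $\sinh\hbar\cdot P_{0j}$. Since $\tr_0(x^{(0)}P_{0j}y^{(0)})=(yx)^{(j)}$ for $n\times n$ matrices $x,y$, we get
\begin{equation}\label{H}
\hat H_j=\sinh\hbar\;R_{j,j+1}\cdots R_{jN}\;V^{(j)}\;R_{j1}\cdots R_{j,j-1}.
\end{equation}

We label the standard basis of $(\mathbb C^n)^{\otimes N}$ by words $w_1\dots w_N$ in the letters $1,\dots,n$. The \emph{weight space} $\mathcal W_M$, $M=(M_1,\dots,M_n)$, is spanned by the words in which each letter $a$ occurs $M_a$ times. Every factor in (\ref{H}) preserves $\mathcal W_M$.

\begin{lemma}\label{lem}
For $i\ne j$, the operator
\[
\frac{\hat H_i\hat H_j}{\sinh(q_{ij}+\hbar)\sinh(q_{ij}-\hbar)}
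\]
is holomorphic wherever $q_1,\dots,q_N$ are pairwise distinct.
\end{lemma}

\begin{proof}
We may assume $i<j$. In the product $\hat H_j\hat H_i$, the last $j-i$ factors of $\hat H_j$ stand next to the first $j-i$ factors of $\hat H_i$. Together they give
\begin{align*}
R_{ji}\,(R_{j,i+1}\cdots R_{j,j-1})(R_{i,i+1}\cdots R_{i,j-1})\,R_{ij}
&=R_{ji}\Bigl(\prod_{i<k<j}R_{jk}R_{ik}\Bigr)R_{ij}\\
&=\Bigl(\prod_{i<k<j}R_{ik}R_{jk}\Bigr)R_{ji}R_{ij},
\end{align*}
with $k$ increasing from left to right. The first equality only interchanges operators acting on disjoint pairs of sites. The second is the Yang-Baxter equation, used once for each $k$. By unitarity, $R_{ji}R_{ij}$ cancels the denominator.
\end{proof}

\section{Determinant identity}

Let $\hat L$ be the matrix (\ref{L}) with the operators $\hat H_j$ in place of the numbers $H_j$. Its entries commute, so $\hat D=\det(\la I-\hat L)$ is a well-defined operator on $(\mathbb C^n)^{\otimes N}$. Its coefficients $\hat J_k$ are given by (\ref{J}).

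\begin{proposition}\label{prop}
On the weight space $\mathcal W_M$,
\begin{equation}\label{main}
\det(\la I-\hat L)=\prod_{a=1}^n\prod_{r=1}^{M_a}\bigl(\la-V_a\,e^{(M_a+1-2r)\hbar}\bigr)\cdot\mathrm{id}.
\end{equation}
\end{proposition}

\begin{proof}
Regard $\hat D$ as a function of one coordinate $q_i$. Fix the other coordinates so that their differences avoid $0,\pm\hbar,\pm2\hbar$. The only possible poles are at $q_i=q_j\pm\hbar$ and $q_i=q_j$, where $j\neq i$.

\medskip\noindent
\emph{There is no pole at $q_i=q_j\pm\hbar$.}
Expand $\hat D$ as a sum over permutations. The only denominators that can vanish are those of $\hat L_{ij}$ and $\hat L_{ji}$, namely $\sinh(q_{ij}+\hbar)$ and $-\sinh(q_{ij}-\hbar)$. Each occurs at most once in a term. If either occurs, the permutation moves both $i$ and $j$, so the term contains $\hat H_i\hat H_j$. It is therefore regular by Lemma \ref{lem}.

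\medskip\noindent
\emph{There is no pole at $q_i=q_j$.}
Surround each of the fixed coordinates by a small circle, and let $\Gamma$ be the union of these circles. If they are small enough, $\Delta$ is holomorphic when all its arguments lie on or inside $\Gamma$. Let $q_i\neq q_j$ lie inside the circle around $q_j$. By (\ref{J}), (\ref{T}) and the residue theorem,
\[
\hat J_k=\frac1{k!\,(2\pi\ii)^k}\oint_\Gamma\!\cdots\oint_\Gamma
\Delta(z_1,\dots,z_k)\,\hat T(z_1)\cdots\hat T(z_k)\,dz_1\cdots dz_k .
\]
For $z\in\Gamma$, the operator $\hat T(z)$ is holomorphic in $q_i$ inside that circle, including at $q_i=q_j$. Hence so is $\hat J_k$.

\medskip
Thus $\hat D$ is entire in $q_i$. It is $\ii\pi$-periodic, because the shift $q_i\to q_i+\ii\pi$ conjugates $\hat L$ by a diagonal matrix of signs. By (\ref{H}) it is bounded as $\operatorname{Re}q_i\to\pm\infty$. Liouville's theorem gives $\partial\hat D/\partial q_i=0$, and by continuity this holds for all coordinates in general position. Since $i$ was arbitrary, $\hat D$ does not depend on the coordinates.

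\medskip\noindent
\emph{The value of the constant.}
Put $q_j=-jt$ and let $t\to+\infty$. The off-diagonal entries of $\hat L$ tend to zero, so
\[
\hat D=\prod_{j=1}^N(\la-Y_j),\qquad Y_j=\lim_{t\to+\infty}\frac{\hat H_j}{\sinh\hbar}.
\]
Order the words lexicographically. Since $q_{jk}=(k-j)t$, the off-diagonal term $e^{(j)}_{ab}e^{(k)}_{ba}$ of $R_{jk}$ survives in the limit only if $\sign(b-a)=\sign(k-j)$. Such a term exchanges two letters and puts the smaller one in the earlier position, so it lowers the word. Hence every $\lim R_{jk}$ is triangular. Its diagonal entry at the word $w$ is $e^{\hbar\sign(k-j)}$ if $w_j=w_k$, and $1$ otherwise.

By (\ref{H}), $Y_j$ is triangular too. Let $w$ have weight $M$, and let $w_j$ be the $r$-th occurrence of the letter $a$. This letter occurs $M_a-r$ times after position $j$ and $r-1$ times before it. So the diagonal entry of $Y_j$ at $w$ is
\[
V_a\,e^{(M_a-r)\hbar}e^{-(r-1)\hbar}=V_a\,e^{(M_a+1-2r)\hbar}.
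\]
As $j$ runs from $1$ to $N$, each pair $(a,r)$ occurs exactly once. Therefore $\hat D$ is triangular on $\mathcal W_M$, and all its diagonal entries equal the product in (\ref{main}). Finally, the limit $t\to-\infty$ shows in the same way that $\hat D$ is triangular for the opposite order. Hence it is diagonal.
\end{proof}

\section{Quantum-classical duality}

\begin{theorem}[\cite{BLZZ}]\label{thm}
Let $H_1,\dots,H_N$ be the eigenvalues of $\hat H_1,\dots,\hat H_N$ on any common eigenstate $\psi\in\mathcal W_M$. Under the identification (\ref{ident}), the spectrum of the Lax matrix (\ref{LRS}), counted with multiplicities, is
\[
\operatorname{Spec}L^{\rm RS}=\bigcup_{a=1}^n
\Bigl\{\underbrace{e^{-(M_a-1)\hbar}V_a,\ e^{-(M_a-3)\hbar}V_a,\ \dots,\ e^{(M_a-1)\hbar}V_a}_{M_a}\Bigr\}.
\]
\end{theorem}

\begin{proof}
Apply (\ref{main}) to $\psi$. The left-hand side gives $\det(\la I-L^{\rm RS})\,\psi$.
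\end{proof}

The assumption $\psi\in\mathcal W_M$ loses nothing, since each nonzero weight component of a common eigenstate is a common eigenstate with the same eigenvalues. In \cite{BLZZ} the weight is written as $M_a=N_{a-1}-N_a$, where $N_0=N$, $N_n=0$, and $N_1,\dots,N_{n-1}$ are the numbers of Bethe roots.

\paragraph{Remark on the Bethe equations.}
The proof of Theorem \ref{thm} is complete, and it includes all Bethe eigenstates. The computation in \cite{BLZZ} also applies to a solution of the Bethe equations that is not known to give a nonzero eigenvector. For completeness we give a short independent argument for this variant. It rests on an intertwining relation which, for matrices of equal size, is the discrete Lax equation of \cite{NRK}; see also \cite{ZZ2}.

Let $N=N_0\ge N_1\ge\dots\ge N_n=0$. Put $\mu^0_j=q_j$ and
\[
Q_b(z)=\prod_{\beta=1}^{N_b}\sinh(z-\mu^b_\beta),\qquad
\Lambda_b(z)=V_b\,\frac{Q_{b-1}(z+\hbar)\,Q_b(z-\hbar)}{Q_{b-1}(z)\,Q_b(z)} .
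\]
As the formulas of \cite{BLZZ} require, the roots of each level are in general position and differ from those of the adjacent levels. The Bethe equations say that $\Lambda_b+\Lambda_{b+1}$ has zero residue at each $\mu^b_\beta$, for $1\le b<n$. The Bethe ansatz values of the Hamiltonians are $H_j=\Res_{z=q_j}\Lambda_1(z)$. We show that (\ref{L}) again has the spectrum (\ref{strings}).

Fix $b$. Write $x_j=\mu^{b-1}_j$, $y_\beta=\mu^b_\beta$ and $\rho(u)=\Res_{z=u}\Lambda_b(z)$, and set
\[
A_{ij}=\frac{\rho(x_j)}{\sinh(x_i-x_j+\hbar)},\quad
B_{\alpha j}=\frac{\rho(x_j)}{\sinh(y_\alpha-x_j+\hbar)},\quad
\tilde A_{\alpha\beta}=\frac{-\rho(y_\beta)}{\sinh(y_\alpha-y_\beta+\hbar)} .
\]
For $b=1$ we have $A=L$, and for $b=n$ the matrix $\tilde A$ is empty. By the Bethe equations, $\tilde A$ at level $b$ equals $A$ at level $b+1$. So it suffices to show that $\operatorname{Spec}A$ consists of $\operatorname{Spec}\tilde A$ and the $b$-th string. We prove this without the Bethe equations, so by continuity we may take $x$, $y$ and $V_b$ generic.

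The function $\Lambda_b(z)/[\sinh(y_\alpha-z+\hbar)\sinh(z-x_j+\hbar)]$ is $\ii\pi$-periodic and decays as $\operatorname{Re}z\to\pm\infty$. Its poles are those of $\Lambda_b$, because $\Lambda_b$ vanishes at $y_\alpha+\hbar$ and $x_j-\hbar$. Its residues sum to zero, which means that $BA=\tilde AB$. The matrix $B$ is a Cauchy matrix times an invertible diagonal matrix, so it is surjective. Hence $\dim\ker B=M_b$, and $A$ acts as $\tilde A$ on the quotient by $\ker B$.

For $m=M_b+1-2r$ with $1\le r\le M_b$, put $u_j=e^{mx_j}Q_b(x_j)/Q_{b-1}(x_j+\hbar)$. Then
\[
\sum_j\frac{\rho(x_j)\,u_j}{\sinh(z-x_j)}=V_b\,e^{mz}\,\frac{Q_b(z-\hbar)}{Q_{b-1}(z)},
\]
since both sides are $\ii\pi$-antiperiodic, decay as $\operatorname{Re}z\to\pm\infty$ and have the same residues. Setting $z=y_\alpha+\hbar$ gives $Bu=0$. Setting $z=x_i+\hbar$ gives $Au=V_be^{m\hbar}u$. These $M_b$ vectors are independent by the Vandermonde determinant. So they span $\ker B$, and the spectrum of $A$ on $\ker B$ is the $b$-th string, as required.

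\section{Limiting cases}

\paragraph{Gaudin and Calogero-Sutherland models.}
Replace $\hbar$ by $\varepsilon\hbar$, and put $V=e^{\varepsilon v}$ with $v=\mathrm{diag}(v_1,\dots,v_n)$. By (\ref{R}) and (\ref{H}), $\hat L=I+\varepsilon\hat L^{\rm CM}+O(\varepsilon^2)$. Here $\hat L^{\rm CM}_{ij}=\hbar/\sinh q_{ij}$ for $i\ne j$, and the diagonal entries are the trigonometric Gaudin Hamiltonians
\[
\hat L^{\rm CM}_{jj}=v^{(j)}+\sum_{k\ne j}\frac{\hbar}{\sinh q_{jk}}
\Bigl(\cosh q_{jk}\sum_a e^{(j)}_{aa}e^{(k)}_{aa}
+\sum_{a\ne b}e^{\sign(b-a)q_{jk}}e^{(j)}_{ab}e^{(k)}_{ba}\Bigr).
\]
In (\ref{main}), replace $\la$ by $1+\varepsilon\la$, divide by $\varepsilon^N$ and let $\varepsilon\to0$. On $\mathcal W_M$ this gives
\[
\det(\la I-\hat L^{\rm CM})=\prod_{a=1}^n\prod_{r=1}^{M_a}\bigl(\la-v_a-(M_a+1-2r)\hbar\bigr)\cdot\mathrm{id}.
\]

\paragraph{XX model.}
The value $\hbar=\ii\pi/2$ needs no limit, since the proof only assumes $\sinh\hbar\neq0$. The points $q_j+\hbar$ and $q_j-\hbar$ then coincide, but Lemma \ref{lem} cancels both denominators at once. The eigenvalues of the Lax matrix are $\ii^{\,M_a+1-2r}V_a$.

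\begin{thebibliography}{99}\small

\bibitem{GK} A. Givental, B. Kim, \emph{Quantum cohomology of flag manifolds and Toda lattices}, Commun. Math. Phys. 168 (1995) 609--641.

\bibitem{MTV} E. Mukhin, V. Tarasov, A. Varchenko, \emph{Gaudin Hamiltonians generate the Bethe algebra of a tensor power of vector representation of $\mathfrak{gl}_N$}, St. Petersburg Math. J. 22 (2011) 463--472, arXiv:0904.2131.

\bibitem{AKLTZ} A. Alexandrov, V. Kazakov, S. Leurent, Z. Tsuboi, A. Zabrodin, \emph{Classical tau-function for quantum spin chains}, JHEP 09 (2013) 064.

\bibitem{GZZ} A. Gorsky, A. Zabrodin, A. Zotov, \emph{Spectrum of quantum transfer matrices via classical many-body systems}, JHEP 01 (2014) 070, arXiv:1310.6958.

\bibitem{TZZ} Z. Tsuboi, A. Zabrodin, A. Zotov, \emph{Supersymmetric quantum spin chains and classical integrable systems}, JHEP 05 (2015) 086, arXiv:1412.2586.

\bibitem{BLZZ} M. Beketov, A. Liashyk, A. Zabrodin, A. Zotov, \emph{Trigonometric version of quantum-classical duality in integrable systems}, Nucl. Phys. B 903 (2016) 150--163, arXiv:1510.07509.

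\bibitem{LRZZ} A. Liashyk, D. Rudneva, A. Zabrodin, A. Zotov, \emph{Asymmetric 6-vertex model and classical Ruijsenaars-Schneider system of particles}, arXiv:1611.02497.

\bibitem{KPSZ} P. Koroteev, P. Pushkar, A. Smirnov, A. Zeitlin, \emph{Quantum K-theory of quiver varieties and many-body systems}, arXiv:1705.10419.

\bibitem{KSZ} P. Koroteev, D. Sage, A. Zeitlin, \emph{$(SL(N),q)$-opers, the $q$-Langlands correspondence, and quantum/classical duality}, arXiv:1811.09937.

\bibitem{K} P. Koroteev, \emph{The diamond of integrability}, arXiv:2612.14966.

\bibitem{ZZ1} A. Zabrodin, A. Zotov, \emph{QKZ-Ruijsenaars correspondence revisited}, arXiv:1704.04527.

\bibitem{FR} I. Frenkel, N. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Commun. Math. Phys. 146 (1992) 1--60.

\bibitem{RS} S. Ruijsenaars, H. Schneider, \emph{A new class of integrable systems and its relation to solitons}, Ann. Phys. 170 (1986) 370--405.

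\bibitem{Jimbo} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang-Baxter equation}, Lett. Math. Phys. 11 (1986) 247--252.

\bibitem{NRK} F. Nijhoff, O. Ragnisco, V. Kuznetsov, \emph{Integrable time-discretisation of the Ruijsenaars-Schneider model}, arXiv:hep-th/9412170.

\bibitem{ZZ2} A. Zabrodin, A. Zotov, \emph{Self-dual form of Ruijsenaars-Schneider models and ILW equation with discrete Laplacian}, arXiv:1711.01036.

\end{thebibliography}

\end{document}
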